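\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\loc}{loc}

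\begin{document}

\title{Compatible systems and arbitrary Frobenius traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that any sequence of real numbers obeying the Hasse bound is the sequence of Frobenius traces of a two-dimensional compatible system over $\Q$, up to an error which tends to infinity as slowly as one likes. This error term is optimal. The system has a member for every prime $\ell$, has open adelic image, and comes from an elliptic curve over $\Q_p$ at every prime $p$. Its set of bad primes is infinite but arbitrarily sparse. As an application, we show that such a system can have any Sato--Tate distribution, and that its $L$-function can have a natural boundary.
\end{abstract}

\maketitle

\section{Introduction}

Let $E/\Q$ be a semistable elliptic curve. Its Tate module $T(E)=\varprojlim E[n]$ is a representation $G_\Q\to\GL_2(\Zh)$ with open image \cite{Serre72}. The Frobenius traces $a_p$ are integers with $|a_p|\le 2\sqrt p$. Their residues are governed by the Chebotarev density theorem, and their sizes by the Sato--Tate law \cite{Taylor}. The proof of the latter goes through automorphic forms, so it needs the set of ramified primes to be finite. One may ask what can be said about the sizes of the $a_p$ when this finiteness is dropped and the other properties of $T(E)$ are kept.

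For one prime $\ell$ at a time, the question has been studied by deformation theory. Ramakrishna \cite{Ramakrishna} constructed infinitely ramified surjections $G_\Q\to\GL_2(\Z_\ell)$, and Khare--Rajan \cite{KR} showed that the ramified primes of a semisimple representation always have density zero. Khare--Larsen--Ramakrishna \cite{KLR} obtained examples with pure rational Frobenius polynomials at a density one set of primes, and also compatible pairs of such examples. Pande \cite{Pande} and Miller \cite{Miller} used these methods to give single $\ell$-adic representations which violate the Sato--Tate law.

We answer the question for full compatible systems, with the strongest local condition at every prime. Apart from the Hasse bound, there is essentially no restriction on the sizes of the traces.

\begin{theorem}\label{thm:main}
For each prime $p$ let $\alpha_p$ be a real number with $|\alpha_p|\le2\sqrt p$. Let $\psi$ be a real function with $\psi(x)\to\infty$ as $x\to\infty$. Then there exist a continuous representation
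$$\rho:G_\Q\to\GL_2(\Zh)$$
with open image and cyclotomic determinant, and a semistable elliptic curve $E_p/\Q_p$ for each prime $p$, such that
\begin{enumerate}
\item $\rho|_{G_{\Q_p}}\cong T(E_p)$ for every prime $p$;
\item for all large $x$, at most $\psi(x)$ of the curves $E_p$ with $p\le x$ have bad reduction;
\item for all large $p$ at which $E_p$ has good reduction, $E_p$ is ordinary and
$$|a_p(E_p)-\alpha_p|\le\psi(p).$$
\end{enumerate}
\end{theorem}

By (1), the components $\rho_\ell$ of $\rho$ are compatible at every prime $p$, including $p=\ell$ and including the monodromy operators. They are pure, and $\rho_\ell$ is semistable at $\ell$ with Hodge--Tate weights $0$ and $1$.

\begin{remark}
The function $\psi$ in (3) cannot be replaced by a constant. Take $\alpha_p=0$ and suppose that the $a_p(E_p)$ are bounded. The Frobenius elements at the good primes are dense in $G_\Q$, so $\tr\rho_\ell$ takes finitely many values. It then equals $2$ on an open subgroup. The identity $2\det g=(\tr g)^2-\tr g^2$ shows that the cyclotomic character is trivial on this subgroup, which is absurd.
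\end{remark}

\begin{remark}
Our representations have infinitely many bad primes, so they contradict no conjecture about motives. This is unavoidable. If only finitely many $E_p$ are bad, then $\rho$ is modular by Khare--Wintenberger \cite{KW}, and the Sato--Tate law holds. Representations which are locally Tate modules, but are not known to have a conductor, also arise in the work of Stix \cite{Stix} on the section conjecture. We do not treat base fields other than $\Q$.
\end{remark}

Write $a_p=a_p(E_p)$. Let $L(\rho,s)=\prod_pL_p(E_p,s)$, which converges for $\mathrm{Re}(s)>3/2$.

\begin{cor}\label{cor:main}
Each of the following holds for some $\rho$ as in Theorem \ref{thm:main}.
\begin{enumerate}
\item The numbers $a_p/2\sqrt p$ are equidistributed for a given Borel probability measure on $[-1,1]$.
\item $0<|a_p|\le\log\log\log p$ for all large $p$.
\item The line $\mathrm{Re}(s)=3/2$ is a natural boundary for $L(\rho,s)$.
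\end{enumerate}
\end{cor}

Let us describe the proof. As in \cite{KLR}, we obtain $\rho$ as a limit of representations modulo integers $M$. A representation mod $M$ only restricts $a_p$ modulo $M^2$. So for large $p$ there is a local curve $E_p$ which matches it and has $a_p=\alpha_p+O(M^2)$ (Lemma \ref{lem:local}). We freeze these curves for a long range of primes, and only then enlarge $M$. The task is to enlarge $M$ while keeping any given finite set of local curves (Theorem \ref{thm:step}). Three difficulties arise.
\begin{enumerate}
\item We must lift from $\ell^k$ to $\ell^{k+1}$ for every $\ell$. This includes $\ell=2$, where our residual representation is trivial. Following an idea of Fakhruddin--Khare--Patrikis \cite{FKP}, we work with large $k$, where the relevant cohomology groups have bounded exponent. We gain one $\ell$-adic digit at the cost of rewriting a bounded number of earlier digits.
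\item Each new bad prime must carry a Tate curve. This is a condition on the power residue symbols between conjugates of one prime, which the Chebotarev theorem does not control. We use primes in pairs whose symbols cancel. This device comes from the work of Shafarevich and Neukirch (see \cite[Chapter IX]{NSW}) and is the doubling method of \cite{KLR}. Rewriting digits lets us use it modulo high powers of any prime (Lemma \ref{lem:pairs}).
\item When a prime $\ell$ first enters $M$, there is nothing to deform. We use the $\ell$-power torsion of a Frey curve, whose bad primes must then fit the representation mod $M$. As in \cite{KP,ABHS}, we control the bad primes by solving linear equations in primes. We cannot tell whether the reduction at three of them is split. So we give them the Frobenius class of complex conjugation. Both signs are then allowed, as in Ribet's level raising theorem \cite{Ribet} at primes congruent to $-1$.
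\end{enumerate}

Section \ref{sec:def} sets up the induction. Sections \ref{sec:prelim} and \ref{sec:aux} construct the local curves and the auxiliary primes. Sections \ref{sec:old} and \ref{sec:new} carry out the inductive step, and Section \ref{sec:limit} deduces Theorem \ref{thm:main} and Corollary \ref{cor:main}.

\section{Main definitions and examples}\label{sec:def}

Fix the sequence $(\alpha_p)$. We write $G_v=G_{\Q_v}$. Let $\chi:G_\Q\to\Zh^\times$ be the cyclotomic character and $c\in G_\Q$ a complex conjugation. Frobenius elements are arithmetic.

We start from the curve
$$E_0:\ y^2=x(x-3)(x+32),$$
which is semistable of conductor $210$ (see \cite[\S4.1]{Serre87}). Let $\rho_0:G_\Q\to\GL_2(\Zh)$ give the action on $T(E_0)$. As $E_0[2]$ is rational, we can choose the basis so that $\rho_0(c)=\diag(-1,1)$. The image $H$ of $\rho_0$ is open \cite{Serre72}. Write $H_M$ for its reduction mod $M$.

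Fix $M_1=n!$ with $n\ge7$ so large that $H$ is the full preimage of $H_{M_1}$. Put
$$M_0=2M_1^2\varphi(M_1),$$
where $\varphi$ is Euler's function. Then $M_0$ and $M_1$ have the same prime divisors. For each prime $\ell$ put
$$e_\ell=\ord_\ell\big((1+\ell M_1)^2-1\big),\qquad k_\ell=8e_\ell+7+\ord_\ell(M_0).$$

\begin{definition}\label{def:system}
Let $M$ be a multiple of $M_0$ with $\ord_\ell(M)\ge k_\ell$ for every prime $\ell\mid M$. A \emph{system of modulus $M$} consists of a continuous representation $r:G_\Q\to\GL_2(\Z/M)$ and an elliptic curve $E_v/\Q_v$ for each place $v$, satisfying the following.
\begin{enumerate}
\item $\det r=\chi\bmod M$ and $r\equiv\rho_0\pmod{M_0}$. Moreover $r\bmod\ell$ is surjective for every prime $\ell\mid M$ with $\ell\nmid M_0$.
\item $r|_{G_v}\cong E_v[M]$ for all $v$, and $E_v=E_0$ for $v\mid M_0\infty$.
\item Each $E_p$ is semistable. The set of \emph{bad primes}, those $p$ for which $E_p$ has bad reduction, is finite.
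\item If $p>M^4$ is not bad, then $E_p$ is ordinary and $|a_p(E_p)-\alpha_p|\le3M^2$.
\end{enumerate}
\end{definition}

\begin{remark}
Since $r$ is trivial mod $2$, each $E_v$ has all its $2$-torsion defined over $\Q_v$. Also $r$ is unramified outside $M$ and the bad primes.
\end{remark}

\begin{example}\label{exa:start}
Let $M=\prod_{\ell\mid M_0}\ell^{k_\ell}$ and $r=\rho_0\bmod M$. Take $E_v=E_0$ for $v=\infty$ and for $v\le M^4$. For $p>M^4$, take the curve attached to $r(\Frob_p)$ by Lemma \ref{lem:local} below. This is a system with four bad primes.
\end{example}

Most of our work goes into the following statement.

\begin{theorem}\label{thm:step}
Let $(r,(E_v))$ be a system of modulus $M$ and let $\ell$ be a prime. Put $M^+=M\ell$ if $\ell\mid M$, and $M^+=M\ell^{k_\ell}$ otherwise. Let $S$ be a finite set of primes containing the bad primes and all $p\le(M^+)^4$. Then there is a system $(r^+,(E_v^+))$ of modulus $M^+$ such that
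\begin{enumerate}
\item $E_p^+=E_p$ for $p\in S$;
\item it has exactly six bad primes outside $S$;
\item $r^+\equiv r\pmod{M/\ell^{4e_\ell+3}}$ if $\ell\mid M$, and $r^+\equiv r\pmod M$ otherwise.
\end{enumerate}
\end{theorem}

\section{Preliminaries on local curves and Galois images}\label{sec:prelim}

\begin{lemma}\label{lem:local}
Let $M\ge2$, let $p>M^4$ be a prime, and let $g\in\GL_2(\Z/M)$ have determinant $p$. Then there is an elliptic curve $E/\Q_p$ with good ordinary reduction such that $\Frob_p$ acts on $E[M]$ by a conjugate of $g$, and $|a_p(E)-\alpha_p|\le3M^2$.
\end{lemma}

\begin{proof}
Let $m$ be the largest divisor of $M$ modulo which $g$ is scalar. Write $g=\lambda+mg'$ with $\lambda\in\Z$. We may assume that $g'$ is non-scalar modulo each prime dividing $M$. Indeed, this is automatic at the primes dividing $M/m$, and at the other primes $g'$ can be chosen freely. So $g'$ is conjugate to a companion matrix $\left(\begin{smallmatrix}0&-n\\1&t\end{smallmatrix}\right)$ with $n,t\in\Z$. For $u,w\in\Z$, the integer matrix
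$$\gamma_{u,w}=\begin{pmatrix}\lambda&-mn-Mw\\ m&\lambda+mt+Mu\end{pmatrix}$$
reduces to a conjugate of $g$, and
$$\det\gamma_{u,w}=\det\gamma_{0,0}+M(\lambda u+mw).$$
Now $\det\gamma_{0,0}\equiv p\pmod M$, and $\lambda$ is prime to $m$. So for each $u$ in a certain class mod $m$ there is a $w$ with $\det\gamma_{u,w}=p$. The traces of these matrices fill a residue class mod $mM$.

The interval $(-2\sqrt p,2\sqrt p)$ contains an open interval of length $3M^2$ whose closure contains $\alpha_p$. At least two of our traces lie in it. Hence one of the matrices, say $\gamma$, has determinant $p$ and trace $a$ with
$$0<|a|<2\sqrt p<p,\qquad |a-\alpha_p|\le3M^2.$$
Let $\mathcal O$ be the ring of multipliers of $\Z^2$ in the imaginary quadratic field $\Q(\gamma)$. Since $p\nmid a$, every order containing $\gamma$ is the endomorphism ring of an ordinary elliptic curve over $\F_p$ with Frobenius $\gamma$ \cite[Theorems 4.1 and 4.2]{Waterhouse}. Let $\bar E$ be such a curve for $\mathcal O$. A lattice of rank one over a quadratic order is locally free over its ring of multipliers. So $\bar E[M]$ and $(\Z/M)^2$ are both isomorphic to $\mathcal O/M$ as $\mathcal O$-modules. Any lift of $\bar E$ to $\Z_p$ gives the required curve.
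\end{proof}

\begin{lemma}\label{lem:image}
Let $M_0\mid M$ and suppose that $r:G_\Q\to\GL_2(\Z/M)$ satisfies Definition \ref{def:system} (1). Then $r$ has image $H_M$. Moreover, for each $h\in H$ there is $\sigma\in G_\Q$ with $r(\sigma)=h\bmod M$ and $\chi(\sigma)=\det h$.
\end{lemma}

\begin{proof}
Write $M=M'M''$, where $M''$ is the largest divisor prime to $M_0$. The image $J$ of $r$ lies in $H_M=H_{M'}\times\GL_2(\Z/M'')$.

Let $\ell^k\|M''$ with $k\ge1$, so that $\ell\ge11$. The group $\PSL_2(\F_\ell)$ is a composition factor of $J$. It is not a subquotient of $\GL_2(\Z/p^j)$ for $p\ne\ell$. So it is a composition factor of the intersection of $J$ with the factor $\GL_2(\Z/\ell^k)$. The commutator subgroup of this intersection maps onto $\SL_2(\F_\ell)$, and therefore equals $\SL_2(\Z/\ell^k)$ by \cite[IV.3.4, Lemma 3]{Serre68}. Thus $J\supseteq\SL_2(\Z/M'')$.

Let $\bar J$ be the image of $J$ in $H_{M'}\times(\Z/M'')^\times$. It maps onto $H_{M_0}\times(\Z/M'')^\times$, because $r$ and $\rho_0$ give the same homomorphism to this group. Let $\Gamma$ be the kernel of $\GL_2(\Z/M')\to\GL_2(\Z/M_1)$. Then $\bar J\cap\Gamma$ and $\Gamma$ have the same reduction mod $M_0$. The group $\Gamma$ is the product of its Sylow subgroups. Since $4\mid M_1$ and $M_1^2\mid M_0$, an element of its Sylow $p$-subgroup which is trivial mod $M_0$ is a $p$-th power in $\Gamma$. So the kernel of reduction mod $M_0$ lies in the Frattini subgroup of $\Gamma$. It follows that $\Gamma\subseteq\bar J$, and so $J=H_M$.

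By the Kronecker--Weber theorem, $\ker\chi$ is the closed commutator subgroup of $G_\Q$. Hence
$$r(\ker\chi)=[H_M,H_M]=\rho_0(\ker\chi)\bmod M=H_M\cap\SL_2(\Z/M).$$
To find $\sigma$, choose any element on which $\chi$ takes the value $\det h$, and correct it by an element of $\ker\chi$.
\end{proof}

For $\ell^n\mid M$, let $\g_n=\mathfrak{sl}_2(\Z/\ell^n)$, with $G_\Q$ acting by conjugation through $r$. Let $\g_n^*=\Hom(\g_n,\mu_{\ell^n})$.

\begin{cor}\label{cor:sah}
Let $r$ be as in Lemma \ref{lem:image}, and let $L$ be the fixed field of its kernel. Then $\ell^{e_\ell}$ kills $H^1(\Gal(L/\Q),\g_n^*)$.
\end{cor}

\begin{proof}
Consider the scalar matrix whose component at $\ell$ is $1+\ell M_1$ and whose other components are $1$. It is central in $H_M=\Gal(L/\Q)$, so it acts trivially on the cohomology. On the other hand, it acts on $\g_n^*$ as multiplication by $(1+\ell M_1)^2$.
\end{proof}

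\section{Auxiliary primes}\label{sec:aux}

In this section $d\ge1$ and $m=\ell^{2d}$. Let $L/\Q$ be a finite Galois extension containing $\mu_m$, so that $L$ is totally imaginary. Let $S$ be a finite set of primes containing $\ell$, and put $L_S=\prod_{p\in S}L\otimes\Q_p$.

\begin{definition}
An element $\pi\in L^\times$ is \emph{auxiliary} if it is an $\ell^d$-th power in $L_S^\times$, and its divisor away from $S$ is a single prime $\fp_\pi$, with multiplicity one, lying over a rational prime which splits completely in $L$. For $x\in L^\times$ prime to $\fp_\pi$, we write $(x/\pi)\in\mu_m$ for the $m$-th power residue symbol of $x$ at $\fp_\pi$.
\end{definition}

Conjugates of auxiliary elements are auxiliary. Suppose that $\pi$ and $\pi'$ are auxiliary and $\fp_\pi\ne\fp_{\pi'}$. Both are $\ell^d$-th powers in $L_S^\times$, so their $m$-th Hilbert symbol is trivial at every place above $S$. The product formula gives
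\begin{equation}\label{eq:rec}
(\pi/\pi')=(\pi'/\pi).
\end{equation}

\begin{lemma}\label{lem:pairs}
Let $t_1,t_2,t_3\in L_S^\times$ be $\ell^d$-th powers. Then there are auxiliary elements $\pi_i,\pi_i'$ $(i=1,2,3)$, lying over a set $T$ of six distinct rational primes, such that $x_i=\pi_i\pi_i'$ satisfies the following.
\begin{enumerate}
\item $x_i/t_i^2$ is an $m$-th power in $L_S^\times$.
\item $x_i$ is an $m$-th power at every prime of $L$ above $T$ other than $\fp_{\pi_i}$ and $\fp_{\pi_i'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every ray class of $L$ contains infinitely many primes of degree one. So there are auxiliary elements, over arbitrarily large rational primes, which equal $t_i$ modulo $m$-th powers in $L_S^\times$ and have prescribed nonzero residues at finitely many primes outside $S$.

We treat $i=1,2,3$ in turn. Choose successively auxiliary elements $\varpi_1,\varpi_2,\dots$, over distinct rational primes which have not been used before, such that
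\begin{itemize}
\item $\varpi_j$ equals $t_i$ modulo $m$-th powers in $L_S^\times$;
\item $(\varpi_j/\pi)=1$ for every conjugate $\pi$ of an element $\pi_{i'}$ or $\pi'_{i'}$ with $i'<i$;
\item $(\varpi_j/\sigma\varpi_h)=(\varpi_h/\sigma\varpi_h)^{-1}$ for all $h<j$ and $1\ne\sigma\in\Gal(L/\Q)$.
\end{itemize}
There are only finitely many possibilities for the function $s_j:\sigma\mapsto(\varpi_j/\sigma\varpi_j)$. Pick $h<j$ with $s_h=s_j$, and set $\pi_i=\varpi_h$, $\pi_i'=\varpi_j$. Then (1) holds.

Let $\sigma\ne1$. By construction $(x_i/\sigma\varpi_h)=1$. By \eqref{eq:rec} and the Galois equivariance of the symbol,
\begin{align*}
(\varpi_h/\sigma\varpi_j)&=(\sigma\varpi_j/\varpi_h)=\sigma\big((\varpi_j/\sigma^{-1}\varpi_h)\big)=\sigma\big((\varpi_h/\sigma^{-1}\varpi_h)\big)^{-1}\\
&=(\sigma\varpi_h/\varpi_h)^{-1}=s_h(\sigma)^{-1}=s_j(\sigma)^{-1}.
\end{align*}
So $(x_i/\sigma\varpi_j)=1$ as well. Finally let $i'<i$. The second condition makes $x_i$ an $m$-th power at all conjugates of the primes of $x_{i'}$. By \eqref{eq:rec} and equivariance, it also makes $x_{i'}$ an $m$-th power at all conjugates of the primes of $x_i$. This proves (2).
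\end{proof}

For Section \ref{sec:new} we need auxiliary primes of a second kind.

\begin{lemma}\label{lem:three}
Let $F/\Q$ be a finite Galois extension. Let $b_1,b_2,b_3$ be nonzero integers, not all of the same sign. Suppose that $\sigma_1,\sigma_2,\sigma_3\in G_\Q$ satisfy $\sum b_i\chi(\sigma_i)=0$ in $\Zh$. Then there are distinct primes $p_1,p_2,p_3$, outside any given finite set, such that $\sum b_ip_i=0$ and $\Frob_{p_i}$ is conjugate to $\sigma_i$ in $\Gal(F/\Q)$.
\end{lemma}

\begin{proof}
We may assume that $\gcd(b_1,b_2,b_3)=1$. Count the solutions in primes $p_i\le X$ of the given Frobenius classes, with weight $\prod\log p_i$. By Kane's extension of Vinogradov's theorem \cite[Theorem 2]{Kane}, the count is $CX^2+o(X^2)$. Here $C$ is a positive multiple of a product of three kinds of local densities, where $D$ is the discriminant of $F\cap\Q^{\mathrm{ab}}$:
\begin{itemize}
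\item the density of solutions in positive real numbers;
\item the density of solutions in units mod $D$ whose Artin symbols on $F\cap\Q^{\mathrm{ab}}$ are the $\sigma_i$;
\item for each $p\nmid D$, the density of solutions in units mod $p$, which is $1+O(p^{-2})$.
\end{itemize}
The first is positive by the assumption on signs. The others are positive because $(\chi(\sigma_i))_i$ is a solution. So $C>0$. Only $O(X)$ solutions have a repeated prime or a prime from a given finite set, and the lemma follows.
\end{proof}

\section{Raising the modulus: old primes}\label{sec:old}

We prove Theorem \ref{thm:step} when $\ell\mid M$. Write
$$k=\ord_\ell(M),\quad e=e_\ell,\quad a=k-e,\quad d=2e+2,\quad b=k-4e-3,\quad m=\ell^{2d}.$$
Since $k\ge8e+7$, we have
\begin{equation}\label{eq:numbers}
2d\le b\le a,\qquad b+2d=k+1,\qquad a-b=e+d+1.
\end{equation}
We keep the prime-to-$\ell$ part of $r$ fixed throughout. All lifts will have cyclotomic determinant.

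\begin{lemma}\label{lem:lift}
The representation $r\bmod\ell^a$ has a lift $r_1:G_\Q\to\GL_2(\Z/\ell^{2a})$.
\end{lemma}

\begin{proof}
Choose a continuous map $s:G_\Q\to\GL_2(\Z_\ell)$ with cyclotomic determinant which lifts $r\bmod\ell^k$. Write
$$s(\sigma)s(\tau)s(\sigma\tau)^{-1}=1+\ell^kY(\sigma,\tau).$$
The class $o\in H^2(\Q,\g_a)$ of $Y\bmod\ell^a$ is the obstruction to lifting $r\bmod\ell^k$ to $\Z/\ell^{k+a}$. The same formula shows that $\ell^eo$ is the obstruction to lifting $r\bmod\ell^a$ to $\Z/\ell^{2a}$.

The class $o$ is trivial at every place $v$, since $T_\ell(E_v)$ is a local lift. By Poitou--Tate duality \cite[8.6.7]{NSW}, the group of locally trivial classes in $H^2(\Q,\g_a)$ is dual to the group of locally trivial classes in $H^1(\Q,\g_a^*)$. By the Chebotarev theorem, the latter classes vanish on $\ker r$. So they are killed by $\ell^e$, by Corollary \ref{cor:sah}. Hence $\ell^eo=0$.
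\end{proof}

Let $r_2$ be the representation mod $M^+$ obtained by combining $r_1\bmod\ell^{k+1}$ with the prime-to-$\ell$ part of $r$. It satisfies Definition \ref{def:system} (1). Let $L$ be the fixed field of its kernel, so that $\mu_{M^+}\subset L$. Choose a finite set of primes $S_1\supseteq S$, containing the primes ramified in $L$, such that the primes above $S_1$ generate the class group of $L$. Let $G_{S_1}$ be the Galois group of the maximal extension of $\Q$ unramified outside $S_1\cup\{\infty\}$. Put $\g=\g_{2d}$ and
$$P=\bigoplus_{v\in S_1\cup\{\infty\}}H^1(\Q_v,\g),\qquad P_L=\bigoplus_{w\mid S_1}H^1(L_w,\g).$$
We have the localization map $\loc:H^1(\Q,\g)\to P$ and the corestriction map $\cores:P_L\to P$.

\begin{lemma}\label{lem:PT}
$\ell^eP\subseteq\loc H^1(G_{S_1},\g)+\cores P_L$.
\end{lemma}

\begin{proof}
We use local duality and the Poitou--Tate sequence \cite[8.6.10]{NSW}. They show that the annihilator of the right hand side consists of the localizations of those $\phi\in H^1(G_{S_1},\g^*)$ which vanish over $L_w$ for all $w\mid S_1$. The restriction of such a $\phi$ to $L$ is a homomorphism which is unramified everywhere and split above $S_1$. So this restriction is zero. By Corollary \ref{cor:sah} applied to $r_2$, we get $\ell^e\phi=0$.
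\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:step} when $\ell\mid M$]
For $v\in S_1\cup\{\infty\}$, let $\rho_v$ be the representation on $T_\ell(E_v)$, in a basis for which $\rho_v\equiv r\pmod{\ell^k}$. Write
$$\rho_v\equiv(1+\ell^a\zeta_v)\,r_1\pmod{\ell^{a+2d}}.$$
The cocycles $\zeta_v$ define a class $\zeta\in P$. By \eqref{eq:numbers},
\begin{equation}\label{eq:target}
\rho_v\equiv(1+\ell^b\cdot\ell^{e+d+1}\zeta_v)\,r_1\pmod{\ell^{k+1}}.
\end{equation}

The matrices
$$N_1=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad N_2=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad N_3=\begin{pmatrix}1&-1\\1&-1\end{pmatrix}$$
form a basis of $\mathfrak{sl}_2(\Z)$, and they are conjugate under $\GL_2(\Z)$. Fix an isomorphism $\mu_m\cong\Z/m$ over $L$, and write $\kappa_x$ for the $\Z/m$-valued Kummer character of $x$. By Lemma \ref{lem:PT},
$$\ell^e\zeta=\loc(\xi)+\sum_{i=1}^3\cores(\kappa_{y_i}N_i)$$
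for some $\xi\in H^1(G_{S_1},\g)$ and $y_i\in L_{S_1}^\times$. Since $2\ell^d$ divides $\ell^{d+1}$ in $\Z_\ell$, there are $\ell^d$-th powers $t_i\in L_{S_1}^\times$ with $t_i^2=y_i^{\ell^{d+1}}$ modulo $m$-th powers. Let $T$ and $x_i$ be given by Lemma \ref{lem:pairs} for $S_1$ and these $t_i$. Let $f$ be a cocycle representing
$$\ell^{d+1}\xi+\sum_{i=1}^3\cores_{L/\Q}(\kappa_{x_i}N_i)\in H^1(\Q,\g).$$
We define the $\ell$-part of $r^+$ to be $(1+\ell^bf)\,r_1\bmod\ell^{k+1}$.

Then $r^+\equiv r\pmod{M/\ell^{4e+3}}$. In particular $r^+$ satisfies Definition \ref{def:system} (1). It is unramified outside $S_1\cup T$. We now choose the local curves.

\smallskip\noindent\emph{Places in $S_1\cup\{\infty\}$.} By Lemma \ref{lem:pairs} (1), $\loc(f)=\ell^{e+d+1}\zeta$. So \eqref{eq:target} gives $r^+|_{G_v}\cong E_v[M^+]$, and we take $E_v^+=E_v$.

\smallskip\noindent\emph{Primes $q\in T$.} Let $\pi\in\{\pi_i,\pi_i'\}$ be the auxiliary element over $q$, and let $\fq=\fp_\pi$. We identify $\Q_q$ with $L_\fq$, so that $r_2$ is trivial on $G_q$. The restriction of $\xi$ to $L$ is a homomorphism unramified outside $S_1$. Evaluate it on the principal idele $\pi$. Since $\pi$ is an $\ell^d$-th power above $S_1$, Artin reciprocity gives $\xi(\Frob_\fq)\in\ell^d\g$. Hence $\ell^{d+1}\xi$ vanishes on $G_q$.

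The restriction to $L$ of $\cores_{L/\Q}(\kappa_{x_j}N_j)$ is the sum of the conjugates of $\kappa_{x_j}N_j$. By Lemma \ref{lem:pairs} (2), all of these vanish at $\fq$, except for $\kappa_{x_i}N_i$ itself. So on $G_q$ the $\ell$-part of $r^+$ is $1+\ell^b\kappa_{x_i}N_i$, and the prime-to-$\ell$ part is trivial. Now $x_i$ is a uniformizer of $\Q_q$, and $\mu_{M^+}\subset\Q_q$. Therefore $r^+|_{G_q}$ is isomorphic to the $M^+$-torsion of the Tate curve with parameter $x_i^{M^+/m}$. We take this curve as $E_q^+$.

\smallskip\noindent\emph{All other primes $p$.} Here $r^+$ is unramified and $p>(M^+)^4$. We take the curve attached to $r^+(\Frob_p)$ by Lemma \ref{lem:local}.

\smallskip
Conditions (2)--(4) of Definition \ref{def:system} now hold, and the bad primes outside $S$ are those in $T$.
\end{proof}

\section{Raising the modulus: new primes}\label{sec:new}

We now assume that $\ell\nmid M$, and write $k=k_\ell$. Note that $\ell\ge11$ and $\ell\in S$. For a prime $q$ and a sign $\varepsilon$, let $\delta_\varepsilon$ be the unramified character of $G_q$ sending $\Frob_q$ to $\varepsilon$. An elliptic curve over $\Q_q$ with multiplicative reduction is the twist of a Tate curve by some $\delta_\varepsilon$. We call $\varepsilon$ its \emph{sign}.

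\begin{lemma}\label{lem:frey}
There is a semistable elliptic curve $E/\Q$ satisfying the following.
\begin{enumerate}
\item $E[\ell^k]\cong E_p[\ell^k]$ as $G_p$-modules for all $p\in S$.
\item $E$ has exactly six bad primes outside $S$. If $q$ is one of them and $\varepsilon$ is the sign of $E$ at $q$, then $r(\Frob_q)$ is conjugate to $\varepsilon\diag(q,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
To a triple $(A_1,A_2,A_3)$ of nonzero numbers with sum zero, attach the curve
$$y^2=x(x-A_1)(x+A_2),$$
which has discriminant $16(A_1A_2A_3)^2$. We first write each $E_p$, $p\in S$, in this form, with a triple $(A_{i,p})_i$ in $\Z_p$.

For $p\mid M_0$ we take $(3,32,-35)$. For $p\nmid M_0$, the curve $E_p$ is semistable with rational $2$-torsion and $p$ is odd. So we can take a triple with at least two units. Let $\nu=\ord_p(A_{1,p}A_{2,p}A_{3,p})$. The minimal discriminant of $E_p$ has valuation $2\nu$. Since $E_p[M_0]\cong E_0[M_0]$ is unramified, $M_0$ divides $2\nu$. Hence $\varphi(M_1)\mid\nu$ and $p^\nu\equiv1\pmod{M_1}$.

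Put $(\eta_1,\eta_2,\eta_3)=(1,1,-1)$ and $n_i=\prod_{p\in S}p^{\ord_p(A_{i,p})}$. Define $w_i\in\prod_{p\in S}\Z_p^\times$ by
$$(A_{i,p})_{p\in S}=-\eta_in_iw_i.$$
The previous paragraph shows that $w_i\equiv-1\pmod{M_1}$.

Semistability is an open condition on the triple. By Krasner's lemma, the Galois module of $\ell^k$-torsion points is locally constant. So there is a multiple $Q$ of $M$, whose prime divisors are the elements of $S$, with the following property. If $A_i\equiv A_{i,p}\pmod{Q\Z_p}$ for all $i$ and all $p\in S$, then the curve attached to $(A_i)$ is semistable at $S$ and satisfies (1).

We will take $A_i=\eta_in_iq_ip_i$ for six primes $q_i,p_i$.

\smallskip\noindent\emph{Choice of the $q_i$.} Extend $w_i$ to an element of $\Zh^\times$. The matrix $\diag(w_i,1)$ is congruent to $\rho_0(c)$ mod $M_1$, so it lies in $H$. By Lemma \ref{lem:image} and the Chebotarev theorem, there are distinct primes $q_i\notin S$ such that $q_i\equiv w_i\pmod Q$ and $r(\Frob_{q_i})$ is conjugate to $\diag(q_i,1)$. Put $b_i=\eta_in_iq_i$.

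\smallskip\noindent\emph{Choice of the $p_i$.} Define $z_1,z_2,z_3\in\Zh^\times$ componentwise, as follows.
\begin{itemize}
\item At $p\in S$, let $b_iz_i=A_{i,p}$.
\item At $q_j$, let $(b_jz_j,\,b_{j+1}z_{j+1},\,b_{j+2}z_{j+2})=(b_j,\,1,\,-1-b_j)$, with indices mod $3$.
\item At all other primes, let $(b_1z_1,b_2z_2,b_3z_3)=(1,1,-2)$.
\end{itemize}
Then $\sum b_iz_i=0$, and $z_i\equiv-w_i/q_i\equiv-1\pmod Q$. In particular $r(c)$ lifts to an element of $H$ with determinant $z_i$. By Lemma \ref{lem:image} there are $\sigma_i\in G_\Q$ with $r(\sigma_i)=r(c)$ and $\chi(\sigma_i)=z_i$. Lemma \ref{lem:three} now gives distinct primes $p_i\notin S\cup\{q_1,q_2,q_3\}$ such that
$$\sum b_ip_i=0,\qquad p_i\equiv z_i\pmod{Qq_1q_2q_3},$$
and $r(\Frob_{p_i})$ is conjugate to $r(c)$.

\smallskip
Let $E$ be the curve attached to $A_i=b_ip_i$. By the choice of $Q$, it is semistable at $S$ and satisfies (1). Its bad primes outside $S$ are the $q_i$ and the $p_i$. Each divides exactly one of the $A_i$, so the reduction there is multiplicative.

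The reductions of $E$ at $q_1$ and $q_2$ are $y^2=x^2(x+1)$, and the reduction at $q_3$ is $y^2=x(x-1)^2$. So the sign at each $q_i$ is $+1$, and (2) holds there.

At $p_i$ we have $p_i\equiv-1\pmod M$. Since $r|_{G_\infty}\cong E_0[M]$, the matrix $r(c)$ is conjugate to $\diag(-1,1)$. This matrix is conjugate to its negative. So (2) holds at $p_i$, whatever the sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:step} when $\ell\nmid M$]
Let $E$ be as in Lemma \ref{lem:frey}. Let $r^+$ be the representation mod $M\ell^k$ with components $r$ and $E[\ell^k]$. The mod $\ell$ representation of a semistable elliptic curve over $\Q$ is surjective for $\ell\ge11$ \cite[Theorem 4]{Mazur}. So $r^+$ satisfies Definition \ref{def:system} (1).

For $v\in S\cup\{\infty\}$ take $E_v^+=E_v$. We have $r^+|_{G_v}\cong E_v[M^+]$, by Lemma \ref{lem:frey} (1) at the finite places, and at $\infty$ because $\ell$ is odd.

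Let $q$ be a bad prime of $E$ outside $S$. Over $\Q_q$, the curve $E$ is the twist by $\delta_\varepsilon$ of a Tate curve, with parameter $t$ say. Choose $\nu>0$ with $\nu\equiv1\pmod{\ell^k}$ and $\nu\equiv0\pmod M$. Let $E_q^+$ be the twist by $\delta_\varepsilon$ of the Tate curve with parameter $t^\nu$. Then $E_q^+[\ell^k]\cong E[\ell^k]$. Since $r$ is unramified at $q$, Lemma \ref{lem:frey} (2) gives
$$E_q^+[M]\cong(\mu_M\oplus\Z/M)\otimes\delta_\varepsilon\cong r|_{G_q}.$$

At all other primes $p$, the representation $r^+$ is unramified and $p>(M^+)^4$. We take the curve attached to $r^+(\Frob_p)$ by Lemma \ref{lem:local}. This gives the required system.
\end{proof}

\section{Passing to the limit}\label{sec:limit}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\ell_1,\ell_2,\dots$ be a sequence in which every prime occurs infinitely often. We construct systems $(r^{(i)},(E_v^{(i)}))$ of modulus $M^{(i)}$, starting for $i=0$ with Example \ref{exa:start}. Put $X_0=0$.

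Suppose that the system with index $i-1$ is given. Let $M^{(i)}=(M^{(i-1)})^+$ be the modulus in Theorem \ref{thm:step} for $\ell=\ell_i$. Choose $X_i$ larger than $X_{i-1}$, than $(M^{(i)})^4$ and than all the current bad primes, such that
$$\psi(x)\ge3(M^{(i)})^2+6i+4\qquad\text{for all }x\ge X_i.$$
Apply Theorem \ref{thm:step} with $S=\{p\le X_i\}$ to get the system with index $i$. It has $6i+4$ bad primes.

Fix a prime $\ell$. The exponent $k=\ord_\ell(M^{(i)})$ tends to infinity with $i$. Once $k>0$, the $\ell$-part of $r^{(i)}$ changes only when $k$ increases by one, and even then it is unchanged modulo $\ell^{k-4e_\ell-3}$. So for every integer $n$, the reduction $r^{(i)}\bmod n$ is eventually constant. The limit is a continuous representation $\rho:G_\Q\to\GL_2(\Zh)$ with determinant $\chi$. By Lemma \ref{lem:image}, its image is $H$.

For each $p$ the curve $E_p^{(i)}$ is eventually constant. Call it $E_p$. Then $\rho|_{G_p}\bmod n\cong E_p[n]$ for all $n$. The sets of such isomorphisms are finite and nonempty, so their inverse limit is nonempty. This proves (1).

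For $p\le X_{i+1}$ we have $E_p=E_p^{(i)}$. So if $X_i<x\le X_{i+1}$ with $i\ge1$, there are at most $6i+4\le\psi(x)$ bad primes up to $x$. This proves (2). If $X_i<p\le X_{i+1}$ and $p$ is not bad, then by Definition \ref{def:system} (4) the curve $E_p$ is ordinary and
$$|a_p(E_p)-\alpha_p|\le3(M^{(i)})^2\le\psi(p).$$
This proves (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Take $\psi(x)=\log\log\log x$ for large $x$. The bad primes then have density zero, and $a_p=\pm1$ at each of them.

For (1), choose the $\alpha_p$ so that $\alpha_p/2\sqrt p$ is equidistributed for the given measure. For (2), take $\alpha_p=0$.

For (3), let $t_1,t_2,\dots$ be an enumeration of the positive rational numbers, and take
$$\alpha_p=\sqrt p\,\sum_{n\ge1}2^{-n}\cos(t_n\log p).$$
On $\mathrm{Re}(s)>3/2$ we have, uniformly,
$$\log L(\rho,s)=\sum_{n\ge1}2^{-n-1}\big(\log\zeta(s-\tfrac12+it_n)+\log\zeta(s-\tfrac12-it_n)\big)+O(1).$$
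As $\epsilon\to0^+$, the quotient $\log\zeta(1+\epsilon+it)/\log(1/\epsilon)$ is bounded uniformly in $t$. It tends to $1$ for $t=0$ and to $0$ otherwise. By dominated convergence,
$$\lim_{\epsilon\to0^+}\frac{\log|L(\rho,\tfrac32+\epsilon\pm it_n)|}{\log(1/\epsilon)}=2^{-n-1}.$$
This is not an integer, so $L(\rho,s)$ is not meromorphic at $\frac32\pm it_n$. These points are dense in the line $\mathrm{Re}(s)=3/2$.
\end{proof}

\end{document}
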